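\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Exp}{\mathsf{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\hks}{h_{\mathrm{KS}}}

\begin{document}

\title{Generic Points of Geometric Progressions Modulo One for an Arbitrary Real Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The problem of prescribing the asymptotic statistics of the sequence $\xi\theta^n$ modulo one is considered, where the ratio $\theta>1$ is given and the real number $\xi$ is free. For an integer ratio, a classical entropy formula gives the dimension of the set of $\xi$ that realize a given ergodic law. A formula is established here for every real $\theta>1$, without any arithmetic or Diophantine assumption. Specifically, the Hausdorff and packing dimensions of this set are both equal to $\max\{0,1-D/\log\theta\}$, where $D$ is the entropy deficit of the law with respect to the law of a typical $\xi$. Explicit consequences are derived for all transcendental ratios and for a statistical version of Mahler's $3/2$ problem. The proof is information-theoretic and rests on a dichotomy for the recovery of $\xi$ from a noisy version of its orbit.
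\end{abstract}

\section{Introduction}

Suppose that a real number $\xi$ is repeatedly multiplied by a fixed ratio $\theta>1$ and that only the fractional parts are recorded. For almost every $\xi$ the resulting sequence is uniformly distributed. It is then natural to ask which other statistical behaviors occur, and for how large a set of $\xi$. When $\theta$ is an integer, each fractional part determines the next one, and the question reduces to counting strings of digits \cite{egg,bow}. In general there is no such reduction, because the next fractional part also depends on the integer part. Even for $\theta=3/2$, it is not known whether some $\xi>0$ keeps all fractional parts in $[0,1/2)$ \cite{mah}. We refer to \cite{bug} for a survey.

The existing results for general ratios mostly construct sequences that avoid an interval, or give conditions that a limit law must satisfy. To the best of our knowledge, it has been an open problem to find the dimension of the set of $\xi$ that realize a given ergodic law, apart from ratios for which a symbolic coding is available, such as integers and Pisot numbers.

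We solve this problem for every real ratio. The answer agrees with a simple heuristic. The first $n$ terms distinguish about $\theta^n$ subintervals of $[0,1]$, and a typical sequence imitates a law $\mu$ for $n$ steps with probability about $e^{-nD(\mu)}$. Thus, one expects $\theta^ne^{-nD(\mu)}$ successful subintervals. The difficulty is that the progressions form a single line in a group of larger, possibly infinite, dimension, and this particular line could be exceptional. We show that it is not. The ratio may be algebraic with conjugates on the unit circle, or transcendental and extremely well approximable by algebraic numbers.

The rest of the paper is organized as follows. Section 2 sets up the problem and reviews earlier work. Section 3 contains the dimension formula, its consequences and its derivation from a few auxiliary results. We conclude in Section 4. The auxiliary results and the corollaries are proved in Appendices A--E.

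\section{Geometric Progressions Modulo One}

Throughout, $\theta>1$ is a fixed real number, $\T=\R/\mathbb{Z}$, and $\|\cdot\|$ is the distance to the nearest integer. For a sequence $y$ we write $y_{[a,b)}=(y_j)_{a\le j<b}$. Logarithms are natural. We denote Shannon entropy by $H$, differential entropy by $h$, mutual information by $I$ and relative entropy by $\KL$.

\subsection{Generic points}

Let $v=(1,\theta,\theta^2,\ldots)$. For $\xi\in\R$ we regard $\xi v$ as a point of $\T^{\N}$, and we let $G$ be the closure of $\{\xi v:\xi\in\R\}$. This is a compact group that is mapped onto itself by the left shift $S$. An integer polynomial $P$, viewed as a character of $\T^\N$, is trivial on $G$ if and only if $P(\theta)=0$. In particular, $G=\T^\N$ when $\theta$ is transcendental. We denote by $m$ the Haar measure of $G$ and by $g$ a random element with law $m$. By an \emph{invariant measure} we mean an $S$-invariant probability measure $\mu$ on $G$, and we write $\mu=\int\mu_\omega\,d\omega$ for its ergodic decomposition.

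Let $E_n(y)=n^{-1}\sum_{j<n}\delta_{S^jy}$. We metrize weak convergence by the Wasserstein distance $d$ associated with the metric $\sum_j2^{-j-1}\|y_j-y_j'\|$. Then $d\le1/2$, balls are convex, and
\begin{equation}\label{lip}
n\,d\bigl(E_n(y),E_n(y')\bigr)\le\sum_{j<n}\|y_j-y_j'\|+1,
\end{equation}
where the last term can be omitted if $y_j=y'_j$ for $j\ge n$. Every limit point of $E_n(\xi v)$ is an invariant measure. We say that $\xi$ is \emph{generic} for $\mu$ if $E_n(\xi v)\to\mu$.

The \emph{deficit} of an invariant measure is defined by
\[
D(\mu):=\begin{cases}
\log M(\theta)-\hks(\mu), & \theta\text{ algebraic},\\
\lim_n n^{-1}\KL(\mu_{[0,n)}\,\|\,\mathrm{Leb}), & \theta\text{ transcendental}.
\end{cases}
\]
Here $\hks$ is the Kolmogorov--Sinai entropy, $\mu_{[0,n)}$ is the law of the first $n$ coordinates, and $M(\theta)$ is the Mahler measure of the primitive minimal polynomial of $\theta$. By Yuzvinskii's formula \cite{lw}, $\hks(m)=\log M(\theta)$ in the algebraic case. Thus, in both cases $D$ measures a loss of entropy relative to $m$.

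\subsection{Earlier work}

The relevant literature falls into two groups. The first deals with the sequences $\xi\theta^n$ themselves, and the second with entropy methods for overlapping fractals.

\subsubsection{Exceptional sequences}
For an integer ratio, the generic points of an ergodic $\mu$ have dimension $\hks(\mu)/\log\theta$ \cite{egg,bow}. Pfister and Sullivan \cite{ps} proved the corresponding entropy formula for $\beta$-shifts, which provide a coding in the Pisot case. For arbitrary $\theta$, the numbers $\xi$ with a non-dense sequence form a set of full dimension \cite{pol,mat}. For rational ratios, Flatto, Lagarias and Pollington \cite{flp} bounded from below the length of an interval that contains the whole sequence, and Akiyama, Frougny and Sakarovitch \cite{afs} constructed exceptional sequences from a number system in base $p/q$. Strauch \cite{str} studied the functional equation that a limit distribution of $\xi(3/2)^n$ has to satisfy. Large deviations of lacunary sums with integer ratios are treated in \cite{agk}.

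\subsubsection{Entropy methods}
The principle that positive entropy forces equidistribution goes back to Host \cite{host} and to Lindenstrauss, Meiri and Peres \cite{lmp}. Hochman \cite{hoch} proved the expected dimension formula for self-similar measures under exponential separation, and Jordan and Rapaport \cite{jr} extended it to projections of ergodic measures. The separation assumption was removed by Varj\'u \cite{var} for Bernoulli convolutions with a transcendental parameter, and recently for all self-similar measures on the line by Kittle and Kogler \cite{kk} and by OpenAI \cite{oai}.

Theorem \ref{th:info} below is in the spirit of these results, and it shares with \cite{kk,oai} the idea of adding up small gains over many scales. However, we do not use any of them. Our upper bound follows Furstenberg's method of averaging along a fibre \cite{fur} (see also \cite{wu}). None of these works provides a lower bound on a prescribed line, which is what our problem requires.

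\section{The Dimension Formula}

In this section we state the main result and two applications, and we then derive it from an information-theoretic statement. The empty set is assigned dimension zero.

\subsection{Main result}

\begin{theorem}\label{th:main}
Let $\theta>1$ be any real number.

(i) Let $\cK$ be a nonempty compact set of invariant measures. The set of $\xi$ for which all limit points of $E_n(\xi v)$ belong to $\cK$ has packing dimension at most
\[
\sup_{\mu\in\cK}\int\Bigl(1-\frac{D(\mu_\omega)}{\log\theta}\Bigr)^{+}d\omega .
\]

(ii) If $\mu$ is ergodic, then in every nondegenerate interval the set of generic points of $\mu$ has Hausdorff and packing dimension
\[
\Bigl(1-\frac{D(\mu)}{\log\theta}\Bigr)^{+}.
\]
\end{theorem}

For integers, Pisot numbers and Salem numbers we have $M(\theta)=\theta$, and the formula reads $\hks(\mu)/\log\theta$. For every other algebraic ratio there is a threshold: the dimension is positive if and only if $\hks(\mu)>\log(M(\theta)/\theta)$. For transcendental ratios we obtain the following explicit statements.

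\begin{corollary}\label{cor:tr}
Let $\theta>1$ be transcendental.

(i) Let $f$ be a probability density on $\T$. The set of $\xi$ for which $\xi\theta^n$ has limit distribution $f$ modulo one has Hausdorff dimension at least $1-\int f\log f/\log\theta$. Equality holds if $f\le\theta$.

(ii) Let $A\subset\T$ be an arc of length $|A|>0$. The set of $\xi$ such that $\xi\theta^n\in A$ modulo one for a set of $n$ of density one has Hausdorff dimension $(1+\log|A|/\log\theta)^+$.
\end{corollary}

In Mahler's setting the frequency of visits to $[0,1/2)$ can be prescribed in a wide range. Let $H_2$ be the binary entropy function.

\begin{corollary}\label{cor:mah}
The set of $\xi$ for which the fractional part of $\xi(3/2)^n$ lies in $[0,1/2)$ with limiting frequency $\alpha$ has Hausdorff dimension at least
\[
\frac{H_2(\alpha)-\log(4/3)}{\log(3/2)} .
\]
This quantity is positive for $0.084\le\alpha\le0.916$, and it is the exact dimension for $1/4\le\alpha\le3/4$.
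\end{corollary}

Both corollaries are proved in Appendix \ref{app:E}.

\subsection{Information along the line}

In order to treat all ratios at once, we observe sequences through a small noise. Fix $0<\sigma\le1/(4\theta)$, and let $N=(N_j)$ be i.i.d.\ uniform on $[-\sigma,\sigma]$ and independent of everything else. For a random $y\in G$ set
\[
h_n(y):=h\bigl((y+N)_{[0,n)}\bigr),\qquad I_n(y):=h_n(y+\tau v)-h_n(y),
\]
where $\tau$ is an independent uniform variable on $[0,1]$. Thus, $I_n(y)$ is the information about $\tau$ in $(y+\tau v+N)_{[0,n)}$. Both quantities depend only on the law of $y$, which we also use as their argument. For invariant $\mu$, subadditivity allows us to define
\[
\bar h(\mu):=\lim_n h_n(\mu)/n,\qquad D_\sigma(\mu):=\bar h(m)-\bar h(\mu).
\]
We denote by $C$ constants that depend only on $\theta$ and $\sigma$, and we use four elementary facts.
\begin{itemize}
\item[(a)] We have $n\log2\sigma\le h_n\le0$. As functions of the law, $h_n$ is concave, $I_n$ is convex, and both are weakly continuous. Continuity holds because the noise turns weak convergence into $L^1$ convergence of uniformly bounded densities.
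\item[(b)] The density of $(g+N)_{[0,n)}$ is invariant under $G$. Therefore $h_n(g)-h_n(y)$ equals the relative entropy of $(y+N)_{[0,n)}$ with respect to $(g+N)_{[0,n)}$. In particular, it is nonnegative.
\item[(c)] If each $y_j$ is confined to a fixed arc of length $\delta_j$, then $(y+N)_{[0,n)}$ carries at most $\sum_{j<n}\log(1+\delta_j/2\sigma)$ units of information about $y$.
\item[(d)] If $k$ is a discrete real random variable, possibly dependent on $y$, then $|h_n(y+kv)-h_n(y)|\le H(k)$.
\end{itemize}

The first lemma shows that the noise can be removed in the end. The second relates the entropy of a random point on a line to $I_T$.

\begin{lemma}\label{lem:noise}
For every invariant $\mu$, $D_\sigma(\mu)\to D(\mu)$ as $\sigma\to0$.
\end{lemma}

\begin{lemma}\label{lem:pop}
For every $T\ge1$ there is $C_T$ with the following property. If $(z,t)$ is a random element of $G\times[0,2]$ and $\mu_n=\Exp[E_n(z+tv)]$, then
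\[
\frac{H(\lfloor\theta^nt\rfloor\mid z)}{n}\le\log\theta-\frac{I_T(\mu_n)-C}{T}+\frac{C_T}{n}.
\]
\end{lemma}

\begin{proof}
Both lemmas are proved in Appendix \ref{app:A}.
\end{proof}

The information about $\tau$ is limited both by the rate $\log\theta$ at which its digits become visible and by the deficit. The central step of the paper is that, for an ergodic law, one of these two limits is always attained.

\begin{theorem}\label{th:info}
For every real $\theta>1$ and every invariant $\mu$,
\[
\lim_{n\to\infty}\frac{I_n(\mu)}{n}=\int\min\{\log\theta,\,D_\sigma(\mu_\omega)\}\,d\omega .
\]
\end{theorem}

\begin{proof}
See Appendix \ref{app:B}.
\end{proof}

In particular, if $x$ has an ergodic law whose deficit is below $\log\theta$, then $x+\tau v$ has nearly maximal entropy. The next lemma turns this property into a coupling with Haar measure.

\begin{lemma}\label{lem:cpl}
For every $\epsilon>0$ there is $\delta>0$ such that the following holds for every small enough $\sigma$ and every $T\ge T_0(\epsilon,\sigma)$. Let $U=z+\tau v$, where $z\in G$ is random and $\tau$ is independent and uniform on $[0,1/T]$. If $h_T(U)\ge T(\bar h(m)-\delta)$, then $U$ and $g$ can be coupled so that $\Exp\sum_{j<T}\|U_j-g_j\|\le\epsilon T$.
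\end{lemma}

\begin{proof}
See Appendix \ref{app:C}.
\end{proof}

\subsection{Counting on a prescribed line}

Theorem \ref{th:info} and Lemma \ref{lem:cpl} show that a \emph{typical} segment parallel to $v$ contains the expected number of points that imitate $\mu$. In order to reach \emph{every} segment, we descend into random subintervals, favoring the good ones but always retaining some entropy. A second application of Theorem \ref{th:info} shows that the segments met during this descent are themselves typical. This leads to the following uniform count.

\begin{lemma}\label{lem:low}
Let $\mu$ be ergodic with $D(\mu)<\log\theta$, and let $\epsilon>0$. There is $n\ge1$ such that, for every $z\in G$, the interval $[0,2]$ contains at least $e^{n(\log\theta-D(\mu)-\epsilon)}$ closed intervals of length $2\theta^{-n}$, with disjoint interiors, on which $d(E_n(z+tv),\mu)\le\epsilon$.
\end{lemma}

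\begin{proof}
See Appendix \ref{app:D}.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{th:main}]
(i) Set $s(\mu)=\int(\log\theta-D(\mu_\omega))^+d\omega$ and fix $\eta>0$. Given $\mu\in\cK$, Lemma \ref{lem:noise} and Theorem \ref{th:info} allow us to choose first $\sigma$ and then $T$ so that
\[
\log\theta-(I_T(\mu)-C)/T<s(\mu)+\eta .
\]
By continuity, the left side stays below $s(\mu)+\eta$ on a closed ball $B$ of probability measures around $\mu$.

Fix an integer $k$. From each interval $\theta^{-n}[j,j+1)$ that contains some $t\in[0,1]$ with $E_n((k+t)v)\in B$, select one such $t$. Apply Lemma \ref{lem:pop} with $z=kv$ and $t$ uniform on the selected points. Since $B$ is convex, $\mu_n\in B$, and so the number of these intervals is $O(e^{n(s(\mu)+\eta)})$.

The interiors of finitely many such balls cover $\cK$. If all limit points of $E_n(\xi v)$ are in $\cK$, then $E_n(\xi v)$ lies in the union of these balls for all large $n$. Hence the set in question is a countable union of sets of upper box dimension at most $(\sup_\cK s+\eta)/\log\theta$, which proves (i).

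(ii) By (i), only the lower bound for $D(\mu)<\log\theta$ remains. Let $\epsilon_i\downarrow0$, and let $n_i$ be given by Lemma \ref{lem:low}. Start from an interval of length $2\theta^{-n_0}$ inside the given one. An interval $[a,a+2\theta^{-n}]$, which we say has depth $n$, is refined by applying the lemma to $z=\theta^nav$. We use $(\epsilon_1,n_1)$ for $r_1$ rounds, $(\epsilon_2,n_2)$ for the next $r_2$ rounds, and so on, where $r_in_i\ge i\,n_{i+1}$. Then the ratio of consecutive depths tends to 1.

For $\xi$ in the limit set, $E_n(\xi v)$ is, up to $o(1)$, a weighted average of empirical measures of blocks whose distances from $\mu$ tend to zero. Thus $\xi$ is generic for $\mu$. If mass is divided equally at every refinement, an interval of depth $n$ receives at most $e^{-n(\log\theta-D(\mu)-o(1))}$. The mass distribution principle gives the lower bound.
\end{proof}

\section{Conclusions}

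We determined, for every real ratio $\theta>1$ and every ergodic law, the dimension of the set of $\xi$ whose progression $\xi\theta^n$ follows that law modulo one. The argument does not distinguish between ratios, except in the identification of the deficit and in the appeal to the Bernoulli property of Haar measure. In particular, it needs no lower bound for the nonzero values of integer polynomials at $\theta$.

Two questions are left open. First, for non-ergodic laws we proved only an upper bound, in which components with deficit above $\log\theta$ are not charged their full cost. This is the reason for the conditions $f\le\theta$ and $1/4\le\alpha\le3/4$ in the equality statements of the corollaries. Second, when $D(\mu)\ge\log\theta$ we showed that the generic points have dimension zero, but not whether they exist. Similarly, our results concern limiting frequencies and do not decide Mahler's original question, which imposes a condition on every term.

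\appendix

\section{}\label{app:A}

\begin{proof}[Proof of Lemma \ref{lem:noise}]
Suppose that $\theta$ is transcendental. Then $h_n(m)=0$, and by superadditivity $D_\sigma(\mu)$ and $D(\mu)$ are the suprema over $n$ of the normalized relative entropies, with respect to Lebesgue measure, of the noisy and the noiseless $n$-blocks. Noise does not increase this relative entropy, which is weakly lower semicontinuous. The claim follows.

Suppose that $\theta$ is algebraic, and let $x$ have law $\mu$. The information rate between $x$ and $x+N$ is $\bar h(\mu)-\log2\sigma$. Let $\cP$ be a partition of $\T$ into arcs of length at most $\delta$ whose endpoints are not atoms of $x_0$, and let $\hks(\mu,\cP)$ be the entropy rate of the process $\cP(x_j)$. By (c),
\[
\hks(\mu,\cP)-H(\cP(x_0)\mid x_0+N_0)\le\bar h(\mu)-\log2\sigma\le\hks(\mu,\cP)+\log(1+\delta/2\sigma).
\]
Letting $\delta\to0$ on the right, and first $\sigma\to0$ and then $\delta\to0$ on the left, we obtain $\bar h(\mu)-\log2\sigma\to\hks(\mu)$. Applying this also to $m$ completes the proof.
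\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pop}]
We first show that, for $t\in[0,1]$,
\begin{equation}\label{one}
I_T(z+tv)\le T\log\theta-H(\lfloor\theta^Tt\rfloor\mid z)+C .
\end{equation}
Since $\tau$ is independent of $z$, conditioning on $z$ can only increase the information about $\tau$. Hence, with all sequences restricted to $[0,T)$,
\[
I_T(z+tv)\le I\bigl(t+\tau;\,(t+\tau)v+N\mid z\bigr)-I\bigl(t;\,tv+N\mid z\bigr).
\]
By (c), the first term is at most $H(\lfloor\theta^T(t+\tau)\rfloor)+C\le T\log\theta+C$. For the second, suppose that $t,t'$ are compatible with the same observation and that $|t-t'|\le1/2$. Then $\|(t-t')\theta^j\|\le2\sigma$ for $j<T$. Since $2\sigma\theta\le1/2$, induction gives $|t-t'|\theta^j\le2\sigma$ for $j<T$. Thus the observation determines $\lfloor\theta^Tt\rfloor$ up to a bounded number of possibilities, and \eqref{one} follows.

Now let $t\in[0,2]$ and $H_j=H(\lfloor\theta^jt\rfloor\mid z)$. We apply \eqref{one} to the point $S^jz+\lfloor\theta^jt\rfloor v$ and the fractional part of $\theta^jt$, which gives
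\[
H_{j+T}-H_j\le T\log\theta-I_T\bigl(S^j(z+tv)\bigr)+C .
\]
Sum over $j<n$. The left sides add up to at least $TH_n-O(T^2)$, and by convexity the terms $I_T$ add up to at least $nI_T(\mu_n)$. Dividing by $nT$ completes the proof.
\end{proof}

\section{}\label{app:B}

This Appendix is devoted to Theorem \ref{th:info}. Let $(x_j)_{j\in\mathbb{Z}}$ be the two-sided stationary process with law $\mu$, and let $X=x+N$. Let $\zeta,Z_0,Z_1,\ldots$ be independent standard normal variables, independent of $(x,N)$, and set
\[
Z=\sum_{j\ge0}\theta^{-j}Z_j,\qquad W_j=X_j+\theta^jZ\quad(j\in\mathbb{Z}).
\]
We write $W_{<l}$ and $Z_{<r}$ for $(W_j)_{j<l}$ and $(Z_j)_{j<r}$. The following scaling property is used repeatedly: if $Z_{<j}$ is known and its contribution is subtracted, the remaining problem is the original one with time shifted by $j$.

\subsection*{Reduction to the ergodic case}

For fixed $s>0$, both $h_n(x+\tau v)$ and $h_n(x+s\zeta v)$ are within $O(1)$ of $h_n(x+(\tau+s\zeta)v)$. For the first, use (d) and the fact that $\tau+s\zeta$ is uniform modulo one. For the second, the difference lies between $0$ and $I(\tau;\tau+s\zeta)$. Therefore
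\begin{equation}\label{cmp}
I_n(\mu)=h_n(x+s\zeta v)-h_n(x)+O(1),
\end{equation}
and in particular $I_n(\mu)=I(Z;W_{[0,n)})+O(1)$. By the chain rule and scaling,
\[
I(Z;W_{[0,n)})=\sum_{j<n}I(Z_0;W_{[-j,n-j)})+I(Z;W_{[-n,0)}).
\]
The last term is bounded, by (c) after conditioning on $\lfloor Z\rfloor$. Consequently,
\[
I_n(\mu)/n\to\iota(\mu):=I(Z_0;W)\le I(Z_0;Z)=\log\theta .
\]
By (b), we also have $\iota(\mu)\le D_\sigma(\mu)$.

The empirical measures of the remote past of $W$ reveal the ergodic component of $X$, so $\iota(\mu)=\int\iota(\mu_\omega)\,d\omega$. We may thus assume that $\mu$, and hence $X$, is ergodic. If $Z$ is a function of $W$, then $\iota(\mu)=\log\theta$ and we are done. We assume from now on that it is not, and we show that $\iota(\mu)=D_\sigma(\mu)$.

\subsection*{A zero-one law}

Consider the event, in the space of pairs $(X,Z)$, that the conditional law of $Z$ given $W$ is a point mass. Up to null sets, this event does not change if the law of $Z$ is replaced by another one with a positive density, since the conditional laws are then only reweighted. It is therefore invariant under the maps $(X,Z)\mapsto(X,Z+a)$ and $(X,Z)\mapsto(SX,\theta Z)$. By Fubini's theorem it depends only on $X$, and by ergodicity it has probability 0 or 1. By assumption the probability is 0.

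Fix $p>0$. We can thus choose $0<t_0<t_1$ so that two conditionally independent copies of $Z$ given $W$ have their distance in $(t_0,t_1)$ with probability greater than $1-p$. Let $V=\sum_{j<r}\theta^{-j}Z_j$, and let $V',V''$ be conditionally independent copies of $V$ given $W_{<l}$. By martingale convergence, for every large $r$ and all $l\ge l_0(r)$,
\begin{equation}\label{spread}
\mathsf{P}(t_0<|V'-V''|<t_1)>1-p .
\end{equation}

\subsection*{Two summable errors}

For a window length $M$ define
\[
a_l=I(Z_{<r};X_{[l,l+M)}\mid W_{<l}),\qquad b_l=I(Z_{<r};W_{[l,l+M)}\mid W_{<l}).
\]
Let $a'_l$ be $a_l$ with $Z_0$ in place of $Z_{<r}$. By the chain rule and scaling, $a_l=\sum_{j<r}a'_{l-j}$ and
\[
\sum_{l=1}^La_l'=I(Z_{<L};X_{[L,L+M)}\mid W_{<L})\le I(X_{<0};X_{[0,M)})=h_M(\mu)-M\bar h(\mu).
\]
Moreover, every coordinate belongs to at most $M$ of the windows $[l,l+M)$. Hence, for $l_0\ge r$,
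\begin{equation}\label{errors}
\sum_{l\ge l_0}(a_l+b_l)\le r\bigl(h_M(\mu)-M\bar h(\mu)\bigr)+M\gamma(l_0),
\end{equation}
where $\gamma(l_0)=I(Z_{<r};W\mid W_{<l_0})$. Since $I(Z_{<r};W)\le r\log\theta$ is finite, $\gamma(l_0)\to0$ as $l_0\to\infty$.

\subsection*{Smoothing along the line}

In the rest of this Appendix, $v$ and $N$ are restricted to $M$ coordinates, and $\partial$ is the derivative along $v$. Let $U$ be a random vector in $\T^M$ with a bounded density, and let $f$ be the density of $Y=U+s\zeta v$. On every line parallel to $v$, $f$ is smooth and either positive or identically zero, and
\[
s\,\partial f/f=-\Exp[\zeta\mid Y],\qquad s^2\,\partial^2f/f=\Exp[\zeta^2-1\mid Y].
\]
Define
\[
J_U(s)=s^2\int\frac{(\partial f)^2}{f},\qquad
K_U(s)=s^4\int\Bigl(\frac{(\partial^2f)^2}{f}+\frac{(\partial f)^4}{f^3}\Bigr).
\]
By Jensen's inequality, $J_U\le1$, $J_U$ is convex in the law of $U$, and neither functional increases when an independent vector is added to $U$. We use the identities of de Bruijn and McKean \cite{mck},
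\[
\frac{d}{ds}h(Y)=\frac{J_U(s)}{s},\qquad
\frac{d}{ds}\frac{J_U(s)}{s^2}=-2s\int f\,(\partial^2\log f)^2 .
\]
They involve only integration by parts along $v$, which is legitimate here because the derivatives of $\log f$ are polynomials in conditional moments of $\zeta$.

With $w=\partial\log f$ we have $\int fw^4=-3\int fw^2\partial w$, so that $\int fw^4\le9\int f(\partial w)^2$. Since $\partial^2f/f=\partial w+w^2$, it follows that
\[
K_U(s)\le29s^4\int f(\partial w)^2=29\bigl(J_U(s)-sJ_U'(s)/2\bigr).
\]
For the noise alone, the total increase of $h(Y)$ is at most $M\log(1/2\sigma)$. Therefore
\begin{equation}\label{budget}
\int_1^\infty\bigl(J_N(s)+K_N(s)\bigr)\frac{ds}{s}\le CM .
\end{equation}

Let $\cH(f,f')=\|\sqrt f-\sqrt{f'}\|_2$ be the Hellinger distance; its square is jointly convex and is at most the relative entropy. We have $\|s\,\partial\sqrt f\|_2^2=J_U(s)/4$ and $\|s^2\partial^2\sqrt f\|_2^2\le K_U(s)$. If $f_u$ is the translate of $f$ by $usv$, Taylor's formula in $L^2$ gives
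\begin{equation}\label{taylor}
\cH^2(f,f_u)\le\frac{u^2}{4}J_U(s),\qquad
J_U(s)\le\frac{8}{u^2}\cH^2(f,f_u)+2u^2K_U(s).
\end{equation}

\subsection*{The estimate at one scale}

Let $l\ge l_0$, $A\ge1$ and $s=A\theta^l$. Set $\cC=W_{<l}$ and $Y=X_{[l,l+M)}+s\zeta v$. Conditionally on $\cC$, let $\nu_a$ be the law of $Y+\theta^lav$, and consider four laws:
\begin{itemize}
\item $P_1$, the law of $(V,\,Y+\theta^lZv)=(V,\,W_{[l,l+M)}+s\zeta v)$;
\item $P_0$, the product of the marginals of $P_1$;
\item $P_2$, the law of $(V,\,Y+\theta^lVv)$;
\item $P_3$, the law of $(V,\,Y'+\theta^lVv)$, where $Y'$ is a copy of $Y$ independent of $V$.
\end{itemize}
By data processing, $\Exp\cH^2(P_0,P_1)\le b_l$ and $\Exp\cH^2(P_2,P_3)\le a_l$. The noise in the window $[l,l+M)$ and $\zeta$ are independent of $x$, $\cC$ and all $Z_j$. Conditioning on the latter variables, the first inequality in \eqref{taylor} gives
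\[
\Exp\cH^2(P_1,P_2)\le\frac{\Exp(Z-V)^2}{4A^2}J_N(s)\le\frac{C\theta^{-2r}}{A^2}J_N(s).
\]
The laws $P_0$ and $P_3$ have the same first marginal. Thus $\cH^2(P_0,P_3)$ is the mean squared distance from $\nu_V$ to the second marginal of $P_0$, and the triangle inequality yields
\[
\Exp\cH^2(\nu_{V'},\nu_{V''})\le12\bigl(a_l+b_l+C\theta^{-2r}A^{-2}J_N(s)\bigr).
\]

Let $J_\cC$ and $K_\cC$ be the functionals of the conditional law of $X_{[l,l+M)}$ given $\cC$. This law contains the independent noise, so $J_\cC\le J_N$ and $K_\cC\le K_N$. On the event in \eqref{spread} we apply the second inequality in \eqref{taylor} with $u=(V'-V'')/A$, and on its complement we use $J_\cC\le J_N$. Writing $J_X$ for the functional of $X_{[0,M)}$, we obtain from convexity and stationarity
\begin{equation}\label{scale}
J_X(s)\le\Exp J_\cC(s)\le\frac{96A^2}{t_0^2}(a_l+b_l)
+\Bigl(\frac{C\theta^{-2r}}{t_0^2}+p\Bigr)J_N(s)+\frac{2t_1^2}{A^2}K_N(s).
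\end{equation}

\subsection*{Summation over all scales}

As $s\to\infty$, the law of $x+s\zeta v$ converges weakly to $m$, as one sees from its Fourier coefficients. By (a) and de Bruijn's identity, with $s_0=A_0\theta^{l_0}$,
\[
h_M(m)-h_M(x+s_0\zeta v)=\int_{s_0}^\infty J_X(s)\frac{ds}{s}.
\]
We integrate \eqref{scale} against $dA/A$ over $[A_0,\theta A_0]$ and sum over $l\ge l_0$. We then use \eqref{errors} and \eqref{budget}, divide by $M$, and let $M\to\infty$. In view of \eqref{cmp},
\[
D_\sigma(\mu)-\iota(\mu)\le C\Bigl(p+\frac{t_1^2}{A_0^2}+\frac{\theta^{-2r}}{t_0^2}+\frac{A_0^2}{t_0^2}\gamma(l_0)\Bigr).
\]
The right side is made arbitrarily small by choosing $p$ (which fixes $t_0,t_1$), then $A_0$, then $r$, and finally $l_0$. Hence $\iota(\mu)=D_\sigma(\mu)$, and Theorem \ref{th:info} is proved. \qed

\section{}\label{app:C}

We need two classical results. First, an ergodic automorphism of a compact metrizable abelian group is Bernoulli with respect to Haar measure \cite{kat,lind,mt}. This applies to the natural extension of $(G,m,S)$, which is dual to multiplication by $\theta$ on $\mathbb{Z}[\theta,\theta^{-1}]$. Second, every finite-valued factor process $\Pi$ of a Bernoulli shift is finitely determined \cite{orn}. That is, for every $\epsilon>0$ there are $k_0$ and $\delta_0>0$ with the following property. If an ergodic process on the same alphabet has its $k_0$-block law within $\delta_0$ of that of $\Pi$, and entropy rate at least that of $\Pi$ minus $\delta_0$, then it has a stationary coupling with $\Pi$ in which the probability of disagreement is at most $\epsilon$.

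\begin{proof}[Proof of Lemma \ref{lem:cpl}]
Let $\cP$ be a partition of $\T$ into arcs of length at most $\epsilon/2$, and write $\cP^k(y)=(\cP(y_j))_{j<k}$. Let $k_0,\delta_0$ correspond to the process $\Pi=(\cP(g_j))$ and the accuracy $\epsilon/2$. Put $\delta=\delta_0/3$, and let $\sigma$ be so small that $H(\cP(g_0)\mid g_0+N_0)\le\delta$.

For fixed $k$, the law of $U_{[j,j+k)}$ tends weakly to that of $g_{[0,k)}$ as $\theta^j/T\to\infty$, uniformly in the law of $z$. This is again seen from the Fourier coefficients. Splitting $[0,T)$ into blocks of length $k$, we get
\begin{align*}
H(\cP^T(U))&\ge h_T(U)-h\bigl((U+N)_{[0,T)}\mid\cP^T(U)\bigr)\\
&\ge h_T(U)-\frac Tk\,h\bigl((g+N)_{[0,k)}\mid\cP^k(g)\bigr)-o(T).
\end{align*}
The last conditional entropy is at most $h_k(m)-H(\cP^k(g))+k\delta$. Taking first $k$ and then $T$ large, we find $H(\cP^T(U))\ge T(\hks(m,\cP)-\delta_0)$.

Concatenate independent copies of the word $\cP^T(U)$ and shift by a uniform phase in $\{0,\ldots,T-1\}$. For large $T$, the resulting ergodic process satisfies both conditions above. It can therefore be coupled with $\Pi$, in a stationary way and together with its phase, with disagreement probability at most $\epsilon/2$. Conditioning on the phase does not change the law of $\Pi$, because $\Pi$ is ergodic under $S^T$. This couples the words $\cP^T(U)$ and $\cP^T(g)$ with at most $\epsilon T/2$ expected disagreements. Any extension of this coupling to $U$ and $g$ has the required property.
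\end{proof}

\section{}\label{app:D}

In this Appendix we prove Lemma \ref{lem:low}, with $8\epsilon$ in place of $\epsilon$. Write $D=D(\mu)$ and assume that $8\epsilon<\log\theta-D$. Put $\beta=2\epsilon^{-1}\log\theta$, and let $\delta$ be given by Lemma \ref{lem:cpl} for the accuracy $\epsilon/\beta$. Choose $\eta\in(0,1)$ and $\sigma$ so small that this lemma applies and
\[
4\beta(\eta+\sigma)\le\min\{\delta,\epsilon\},\qquad D_\sigma(\mu)\le D+\epsilon .
\]
The integer $T$ will be large, and the constants in $O(\cdot)$ depend only on $\theta,\beta,\sigma$. We use the variational inequality $\KL(P\|P')\ge\Exp_P\Psi-\log\Exp_{P'}e^\Psi$.

\subsection*{The random descent}

For $y\in\T^\N$, $z\in G$ and $t\in\R$, define
\[
F(y)=-\beta T\,d\bigl(E_T(y_0,\ldots,y_{T-1},0,0,\ldots),\mu\bigr),\qquad
F_z(t)=F(z+tv)-\beta T|t-1| .
\]
Then $-\beta T/2\le F\le0$, and by \eqref{lip} $F$ is $\beta$-Lipschitz for the distance $\sum_{j<T}\|y_j-y_j'\|$. In particular, $F_z$ varies by $O(1)$ on intervals of length $4\theta^{-T}$. Let $Q=\lfloor\theta^T\rfloor$ and $t_k=2k\theta^{-T}$ for $0\le k<Q$. Then
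\begin{equation}\label{lam}
\Lambda(z):=\log\Bigl(\frac1Q\sum_{k<Q}e^{F_z(t_k)}\Bigr)=\log\int_\R e^{F_z(t)}dt+O(1),
\end{equation}
since the term $-\beta T|t-1|$ makes the contribution of $\R\setminus[0,2]$ negligible.

We define a Markov chain on $G$. From the state $z$, an index $k$ is chosen with probability
\[
p_z(k)=\frac{1-\eta}{Q}\,e^{F_z(t_k)-\Lambda(z)}+\frac{\eta}{Q},
\]
and the chain moves to $S^T(z+t_kv)$. The transition kernel is weakly continuous. Let $\kappa(z)=\log Q-H(p_z)$. By convexity of relative entropy, and because $-2\beta T\le F_z\le0$ on $[0,2]$,
\begin{equation}\label{kap}
\kappa(z)\le(1-\eta)\log Q,\qquad
\kappa(z)\le\sum_kp_z(k)F_z(t_k)-\Lambda(z)+2\eta\beta T .
\end{equation}

\subsection*{Stationary states have nearly maximal entropy}

Let $(z_i,k_i)_{i\ge0}$ be a stationary ergodic version of the chain. Put
\[
z=z_0,\qquad t=\sum_{i\ge0}\theta^{-iT}t_{k_i}\in[0,2],\qquad y=z+tv .
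\]
The law of $y$ is invariant and ergodic under $S^T$, so $\mu'=\Exp[E_T(y)]$ is an ergodic invariant measure. For $n=bT$, the number $\lfloor\theta^nt\rfloor$ determines $(k_i)_{i<b}$ up to a bounded number of possibilities. Hence
\[
H(\lfloor\theta^nt\rfloor\mid z)\ge b\,(\log Q-\Exp\kappa(z))-O(1).
\]
Lemma \ref{lem:pop}, with its window length tending to infinity, and Theorem \ref{th:info} now give
\[
\frac{\log Q-\Exp\kappa(z)}{T}\le\log\theta-\min\{\log\theta,D_\sigma(\mu')\}.
\]
The left side is positive by \eqref{kap}. Therefore the minimum equals $D_\sigma(\mu')$, and $TD_\sigma(\mu')\le\Exp\kappa(z)+\log2$. By subadditivity,
\begin{equation}\label{hy}
h_T(y)\ge T\bar h(\mu')\ge T\bar h(m)-\Exp\kappa(z)-\log2 .
\end{equation}

We next show that smoothing along the line recovers almost all of this loss. From now on, $\tau$ is independent and uniform on $[0,1/T]$. Set $U=(y+\tau v+N)_{[0,T)}$, $a=\lfloor T(t+\tau)\rfloor$, and
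\[
\Psi(u)=F(U-uv)-\beta T|a/T-1|,\qquad 0\le u\le1/T .
\]
Then $|\Psi(u)-F_z(t+\tau-u)|\le\beta\sigma T+O(1)$ and $H(a)=O(\log T)$. We apply the variational inequality to the conditional law of $\tau$ given $(U,a)$, and then \eqref{lam} and \eqref{kap}:
\begin{align*}
h_T(y+\tau v)-h_T(y)&\ge I(\tau;U,a)-H(a)\\
&\ge\Exp\Psi(\tau)-\Exp\log\Bigl(T\int_0^{1/T}e^{\Psi(u)}du\Bigr)-H(a)\\
&\ge\Exp F_z(t_{k_0})-\Exp\Lambda(z)-2\beta\sigma T-O(\log T)\\
&\ge\Exp\kappa(z)-2\beta(\sigma+\eta)T-O(\log T).
\end{align*}
The variable $\tau^*=t+\tau-a/T$ is uniform on $[0,1/T]$ and independent of $z$. The point $U^*=z+(1+\tau^*)v$ differs from $y+\tau v$ by $(1-a/T)v$. Thus, (d) and \eqref{hy} give
\begin{equation}\label{ustar}
h_T(U^*)\ge T(\bar h(m)-\delta)
\end{equation}
for all $T$ beyond a threshold that does not depend on the stationary version.

\subsection*{Comparison with a typical segment}

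Let $x$ have law $\mu$. Since $D_\sigma(\mu)<\log\theta$, Theorem \ref{th:info} and (d) give $h_T(x+\tau v)\ge T\bar h(m)-o(T)$. The function
\[
\Phi(w)=\log\int_0^{1/T}e^{F(w-uv)}du
\]
is $\beta$-Lipschitz. We apply the variational inequality to the conditional law of $\tau$ given $(x+\tau v+N)_{[0,T)}$ and obtain
\[
\Exp\Phi(x+\tau v+N)\ge\Exp F(x+N)-\bigl(h_T(x+\tau v)-h_T(x)\bigr)-\log T .
\]
By (b), the difference of entropies is at most $TD_\sigma(\mu)+o(T)$. By the ergodic theorem, $\Exp F(x)=o(T)$. Removing the noise costs at most $2\beta\sigma T$, so $\Exp\Phi(x+\tau v)\ge-T(D+2\epsilon)$ for large $T$.

Lemma \ref{lem:cpl} applies both to $x+\tau v$ and, by \eqref{ustar}, to $U^*$. Consequently, $\Exp\Phi(U^*)\ge-T(D+4\epsilon)$. The integral that defines $\Phi(U^*)$ involves only points $z+uv$ with $|u-1|\le1/T$, so \eqref{lam} gives $\Phi(U^*)\le\Lambda(z)+O(1)$. We conclude that, for a large fixed $T$,
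\begin{equation}\label{stat}
\Exp\Lambda(z)\ge-T(D+5\epsilon)
\end{equation}
under every ergodic stationary law of the chain, and hence under every stationary law.

\subsection*{An arbitrary starting point}

The space $G$ is compact, and $\Lambda$ and the transition kernel are continuous. Thus, any weak limit of time averages of the chain, from arbitrary starting points, is stationary. It follows from \eqref{stat} that for some $b$ and every $z_0\in G$,
\[
\sum_{i<b}\Exp\Lambda(z_i)\ge-n(D+6\epsilon),\qquad n=bT .
\]
The relative entropy of the law of $(k_i)_{i<b}$ with respect to the uniform law is $\sum_{i<b}\Exp\kappa(z_i)$. The variational inequality, \eqref{kap} and $F_z(t)\le F(z+tv)$ give
\[
Q^{-b}\sum_{k_0,\ldots,k_{b-1}}\exp\Bigl(\sum_{i<b}F(z_i+t_{k_i}v)\Bigr)\ge e^{-n(D+7\epsilon)},
\]
where the states $z_i$ are determined by $z_0$ and the word $(k_i)$.

Words whose exponent is below $-\beta\epsilon n$ contribute at most $\theta^{-2n}$ to the left side, and every term of the sum is at most 1. For large $T$, there are therefore at least
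\[
\tfrac12Q^be^{-n(D+7\epsilon)}\ge e^{n(\log\theta-D-8\epsilon)}
\]
words whose exponent is at least $-\beta\epsilon n$. To each of them we associate the interval of length $2\theta^{-n}$ with left endpoint $\sum_{i<b}\theta^{-iT}t_{k_i}$. These intervals lie in $[0,2]$ and have disjoint interiors. On each of them, \eqref{lip} gives $d(E_n(z_0+tv),\mu)\le\epsilon+O(1/T)\le2\epsilon$. This proves Lemma \ref{lem:low}. \qed

\section{}\label{app:E}

\begin{proof}[Proof of Corollary \ref{cor:tr}]
(i) The i.i.d.\ law with marginal density $f$ is ergodic and has deficit $\int f\log f$, which gives the lower bound. Suppose that $f\le\theta$, and let $\mu$ be invariant with marginal density $f$. If $\lambda_\omega$ is the marginal of $\mu_\omega$, then for almost every $\omega$,
\[
D(\mu_\omega)\ge\KL(\lambda_\omega\|\mathrm{Leb})\ge\int\log f\,d\lambda_\omega .
\]
The last integral is at most $\log\theta$, so $(\log\theta-D(\mu_\omega))^+\le\log\theta-\int\log f\,d\lambda_\omega$. It remains to integrate over $\omega$ and to apply Theorem \ref{th:main}(i).

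(ii) The lower bound follows from (i) with the uniform density on $A$. For the upper bound, the marginal of every limit measure is carried by the closure of $A$. Hence almost all of its ergodic components have deficit at least $-\log|A|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mah}]
Here $G=\{y:2y_{j+1}=3y_j\text{ for all }j\}$. Given $y_j$, one of the two possible values of $y_{j+1}$ lies in $[0,1/2)$ and the other in $[1/2,1)$. Under $m$, the coordinate $y_0$ is uniform and these choices are independent and fair.

We first note that $\delta_0$ is the only ergodic measure that charges $\{y_0\in\{0,1/2\}\}$. Indeed, if $2y_j=2y_k=0$ with $j<k$, then each intermediate $2y_i$ is annihilated by a power of 2 and by a power of 3, so it vanishes. By recurrence $2y\equiv0$. Then $3y_j=2y_{j+1}=0$ as well, so $y\equiv0$.

For the lower bound, let $0<\alpha<1$. Let $y_0$ be uniform, and choose the successive values in $[0,1/2)$ independently with probability $\alpha$. The relative entropy of $y_{[0,n)}$ with respect to $g_{[0,n)}$ is at most $n(\log2-H_2(\alpha))$. Let $\mu$ be a weak limit point of $\Exp[E_n(y)]$. By (a), (b) and subadditivity, $D_\sigma(\mu)\le\log2-H_2(\alpha)$ for every $\sigma$, so the same bound holds for $D(\mu)$.

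If $\|y_j\|<1/10$ for $\ell$ consecutive indices, then these coordinates all lie in the same half of $\T$. The probability of this tends to zero as $\ell\to\infty$, so $\mu$ has no atom at $0$. Hence $\mu$ does not charge the boundary of $[0,1/2)$, and the successive halves are i.i.d.\ with parameter $\alpha$ under $\mu$ and under almost all of its ergodic components. One of these components has deficit at most $\log2-H_2(\alpha)$, and Theorem \ref{th:main}(ii) gives the lower bound.

For the upper bound, let $\mu\ne\delta_0$ be ergodic and $a=\mu(y_0\in[0,1/2])$. Fix $\eta>0$ and let $\sigma$ be small. Consider the event that at most $\eta n$ coordinates of an $n$-block are within $\sigma$ of $\{0,1/2\}$, and that the proportion of coordinates in $[0,1/2)$ is within $2\eta$ of $a$. For the noisy process with law $\mu$, its probability tends to 1. For $g+N$, it forces the corresponding proportion for $g$ to be within $3\eta$ of $a$, which is a large deviation of fair coin tossing. By (b) and data processing, letting $\sigma\to0$ and then $\eta\to0$, we get $D(\mu)\ge\log2-H_2(a)$. Since $D(\delta_0)=\log3$, every ergodic $\mu$ satisfies
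\[
\bigl(\log(3/2)-D(\mu)\bigr)^+\le\bigl(H_2(a)-\log(4/3)\bigr)^+ .
\]

Let $1/2\le\alpha\le3/4$. The affine function
\[
L(a)=-a\log\alpha-(1-a)\log(1-\alpha)-\log(4/3)
\]
is non-increasing, dominates $H_2(a)-\log(4/3)$, and satisfies $L(1)\ge0$. Thus it dominates the right side of the preceding inequality. If the frequency is $\alpha$, every limit measure gives mass at least $\alpha$ to $\{y_0\in[0,1/2]\}$, and the invariant measures with this property form a compact set. Theorem \ref{th:main}(i) bounds the dimension by $L(\alpha)/\log(3/2)$, which is the stated value. The case $1/4\le\alpha\le1/2$ is symmetric, with the arc $[1/2,1]$.
\end{proof}

\end{document}
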